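\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}

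\begin{document}
\title{Orbifold diagrams and generalised cluster structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baur, Pasquali and Velasco realised the frozen Jacobian algebra of a Grassmannian orbifold diagram as the endomorphism algebra of a cluster-tilting object. We extend this to connected orbifold diagrams of every type and order, and describe the ambient category. We then determine exactly when the mutations of this object categorify a generalised cluster algebra, as those authors expected them to. This always happens if the orbifold point lies in an alternating region. Otherwise it is decided by an explicit condition on the boundary labels, which can fail even for Grassmannian diagrams.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the cluster theory of \emph{orbifold diagrams}, the strand diagrams that Baur, Pasquali and Velasco obtain as quotients of Postnikov diagrams by a rotation \cite{BPV}. To such a diagram $\OO$ they attach a quiver $Q_\OO$ and a frozen Jacobian algebra $A(\OO)$. Their main result \cite[Theorem~6.23]{BPV} identifies $A(\OO)$ with the endomorphism algebra of an explicit cluster-tilting object $T_\OO$, provided that $\OO$ is \emph{Grassmannian}: the strands of the cover must induce the permutation $i\mapsto i+k$, and those of $\OO$ the identity. This is an equivariant version of a theorem of Baur, King and Marsh \cite{BKM16} on the category of Jensen, King and Su \cite{JKS16}. Two questions are left open in \cite{BPV}. One is to describe the ambient category of $T_\OO$ as a category of modules. The other is to obtain a generalised cluster structure in the sense of Chekhov and Shapiro \cite{CS14}, which the authors expect to exist.

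For Postnikov diagrams without symmetry, the restriction on the permutation was removed by Pressland \cite{Pre22} and by \c{C}anak\c{c}\i, King and Pressland \cite{CKP24}. Generalised cluster algebras of surfaces with orbifold points of order three are categorified in \cite{LV19,LM22}. Quotients of cluster categories by group actions are studied in \cite{Dem11,PS19}, and cluster categories with loops and $2$-cycles in \cite{GP24}. Fraser \cite{Fra20} constructs generalised seeds on cyclic symmetry loci in Grassmannians, and conjectures that their clusters lift to the Grassmannian. What has been missing for orbifold diagrams is control of the loops and $2$-cycles that mutation can create.

Let $\OO$ be a connected orbifold diagram of order $d$, whose cover has $n$ strands and labels of size $k$. We prove three things.
\begin{enumerate}
\item With no hypothesis on the permutation, $T_\OO$ is cluster-tilting in an explicit Frobenius, stably $2$-Calabi--Yau category of modules, and $A(\OO)\cong\End(T_\OO)^\op$ (Theorem~\ref{thm:end}).
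\item Mutations of $T_\OO$ never create a $2$-cycle between non-projective summands if and only if $\OO$ is \emph{balanced} (Theorem~\ref{thm:main}). This condition can be read off from the boundary labels. When the permutation of the cover is $i\mapsto i+k$, it says that
\[
d\mid k\qquad\text{or}\qquad \{k,n-k\}\cap\{1,d-1\}\neq\emptyset .
\]
\item If $\OO$ is balanced, these mutations categorify the generalised cluster algebra of $Q_\OO$. Its exchange polynomials are binomials, except for $1+\xi+\dots+\xi^{d-1}$ at a loop around the orbifold point (Theorem~\ref{thm:cat}). If $\OO$ is not balanced, the exchange sequences do not have the form of generalised exchange relations.
\end{enumerate}
As a consequence, the quiver of the cover is globally foldable whenever $d\mid k$ (Corollary~\ref{cor:fold}).

The first statement follows quickly from \cite{Pre22,CKP24} and the skew group construction of \cite{BPV}. The main work lies in the second. Gei\ss, Leclerc and Schr\"oer \cite{GLS06} exclude loops and $2$-cycles for finite-dimensional algebras by an argument resting on Lenzing's trace \cite{Len69}. Our algebras are orders, and they do have loops. We use Lenzing's trace to show that, modulo commutators, an element of the radical is determined by a function on a curve that does not depend on the cluster-tilting object. This leaves very few degrees in which a loop or a $2$-cycle can occur, and graded Calabi--Yau duality decides the remaining cases.

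\subsection*{Conventions}
We work over $\C$ with finitely generated left modules, and put $D=\Hom_\C(-,\C)$, $Z=\C[[t]]$ and $K=\C((t))$. For a $Z$-order $\Lambda$, we write $\CM(\Lambda)$ for the modules that are free over $Z$, and $\GP(\Lambda)$ for the Gorenstein projective modules. Cluster-tilting objects are basic, and an object is \emph{reachable} if it is a summand of an iterated mutation of the initial cluster-tilting object. We follow the conventions of \cite{CKP24}. Our modules are therefore the $Z$-duals of those in \cite{BPV}, which is why opposite endomorphism algebras appear.

\section{Orbifold diagrams and their quivers}

In this section we collect the facts about Postnikov diagrams that we need, and introduce a degree on paths.

A \emph{Postnikov diagram} $\PP$ consists of $n$ oriented strands joining $n$ marked points on the boundary of a disk. The crossings along each strand alternate in sign, no strand crosses itself, and no two strands pass through two common points in the same order. Throughout, $n\ge3$, the union of the strands is connected, and $\PP$ is \emph{reduced}, so that no region is an oriented digon. We call $\PP$ \emph{uniform} if its strand permutation is $i\mapsto i+k$.

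The alternating regions are the vertices of a quiver $Q_\PP$, and the crossings, including the marked points, are its arrows. The cyclical regions give oriented cycles, called \emph{faces}, which tile a disk. Each vertex is labelled by the $k$-subset of $\{1,\dots,n\}$ of sources of the strands that have it on their left. The algebra $A=A(\PP)$ is the completed path algebra of $Q_\PP$ modulo the relations $q=q'$, where $\rho q$ and $\rho q'$ are the two faces containing an internal arrow $\rho$. Let $e$ be the idempotent of the $n$ boundary vertices, and put $B=eAe$ and $T_\PP=eA$.

Let $\Pi_r$ be the complete preprojective algebra of a cycle with $r$ vertices, with arrows $x_i\colon i-1\to i$ and $y_i\colon i\to i-1$. It is a $Z$-algebra with $t=xy$. Put $C=\Pi_n/(y^k-x^{n-k})$. For a $k$-subset $I$, the $C$-module $M_I$ has a copy of $Z$ at each vertex. The arrows $x_i,y_i$ act on it as $t,1$ if $i\in I$, and as $1,t$ otherwise.

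\begin{thm}[\cite{Pre22,CKP24}]\label{thm:known}
The following hold.
\begin{enumerate}
\item $A$ is a $Z$-algebra, with $t$ acting at each vertex as any adjacent face. Each $e_jAe_i$ is free of rank one over $Z$.
\item $B$ is Iwanaga--Gorenstein, and $\Ext^i_B(M,B)=0$ for $M\in\CM(B)$ and $i\ge2$. The object $T_\PP$ is cluster-tilting in $\GP(B)$, and $\End_B(T_\PP)^\op=A$.
\item $C$ is canonically a subalgebra of $B$. Restriction $\CM(B)\to\CM(C)$ is fully faithful, makes $\GP(B)$ an extension-closed subcategory, and takes $eAe_j$ to $M_I$, where $I$ is the label of $j$.
\item The quivers of the cluster-tilting objects reachable from $T_\PP$ have no loops or $2$-cycles at non-projective vertices. They change by Fomin--Zelevinsky mutation.
\end{enumerate}
\end{thm}

The vanishing in (2) is \cite[Lemma~10.4]{CKP24}, and closure under extensions is \cite[Proposition~7.2]{Pre22}. If $\PP$ is uniform, then $B=C$ and $\GP(B)=\CM(C)$ by \cite{BKM16,JKS16}.

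\begin{defin}
Let $\PP$ be invariant under the group $G=\langle g\rangle$ of rotations of order $d\geq2$, and put $\ell=n/d$. The quotient $\OO=\PP/G$ is an \emph{orbifold diagram of order $d$}, and its orbifold point is denoted by $\Omega$. We call $\OO$ uniform if $\PP$ is.
\end{defin}

See \cite[\S2]{BPV} for an intrinsic description. The Grassmannian diagrams of \cite{BPV} are the uniform ones with $\ell\mid k$. By \cite[Proposition~6.1]{BPV}, the algebras $A(\OO)$ and $B(\OO)$ are the basic algebras of the skew group algebras $A*G$ and $B*G$. There are two cases.
\begin{itemize}
\item \emph{The alternating case}: $\Omega$ lies in an alternating region. The central vertex of $Q_\PP$ is fixed by $G$ and gives $d$ vertices of $Q_\OO$. Its label is $G$-stable, so $d\mid k$.
\item \emph{The cyclical case}: $\Omega$ lies in a cyclical region. Then $G$ acts freely on the vertices, $Q_\OO=Q_\PP/G$, and $A(\OO)$ is defined by the images of the relations of $A$. The central face maps to $c^d$ for a cycle $c$ of $Q_\OO$. The labels around this face have an intersection of size $k-1$ or a union of size $k+1$. That set is $G$-stable, so $k\equiv\pm1\pmod d$, as in \cite{PTZ20}.
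\end{itemize}

A path $p$ of $Q_\PP$ divides a power of $t$, so it induces an injective map between two of the modules $eAe_i$, which have rank $n$ over $Z$. We define $\deg p$ to be the dimension of the cokernel divided by $\ell$. This degree is additive and $G$-invariant, so it descends to $Q_\PP/G$. Arrows have positive degree, faces have degree $d$, and in the cyclical case $\deg c=1$.

By Theorem~\ref{thm:known}(1), the degrees of two parallel paths in $Q_\PP$ differ by a multiple of $d$. In particular faces have no repeated vertices. If the degrees agree, the two paths are equal in $A$, so one is obtained from the other by repeated use of the relations.

\begin{lemma}\label{lem:short}
Let $\rho$ be an arrow of $Q_\PP$, and let $\sigma$ be a path of degree less than $d$ between the endpoints of $\rho$. If $\sigma$ has the direction of $\rho$, then $\sigma=\rho$. Otherwise $\rho\sigma$ is a face.
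\end{lemma}

\begin{proof}
Both sides of each relation have length at least two. So no relation applies to $\rho$, which proves the first claim. Two consecutive arrows lie in at most one face, since otherwise the vertex between them would be an alternating digon, and the axioms forbid this. Hence, if $\rho q$ is a face, the only relation that can apply to $q$ is the one given by $\rho$. It replaces $q$ by the complement of $\rho$ in its other face. As $\sigma=q$ in $A$, the second claim follows.
\end{proof}

\begin{lemma}\label{lem:centre}
In the cyclical case, suppose that $c$ has $m$ arrows and that all its vertices are internal. Then the central face is a full subquiver of $Q_\PP$. The quotient of $A(\OO)$ by the vertices not on $c$ is the path algebra of $c$ modulo the paths of length $md-1$.
\end{lemma}

\begin{proof}
An arrow between two vertices of the central face is parallel to a proper subpath of that face, so it belongs to the face by Lemma~\ref{lem:short}. Every other face therefore has a vertex off the central face. Killing these vertices turns the relations of the central arrows into the paths of length $md-1$, and makes all other relations trivial.
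\end{proof}

\begin{defin}
The diagram $\OO$ is \emph{balanced} if we are in the alternating case, or if we are in the cyclical case and some boundary vertex of $Q_\OO$ lies on a closed path of degree $d-1$.
\end{defin}

\section{The algebra $A(\OO)$ as an endomorphism algebra}

We now construct the category of an arbitrary orbifold diagram, and translate balancedness into a condition on labels.

Put $C_G=\Pi_\ell/(f)$ and $R=\C[[x,y]]/(f)$, where $f=y^k-x^{n-k}$. Modules over $C$ and $C_G$ are $R$-modules graded by $\Z/n$ and $\Z/\ell$ respectively, with $x$ and $y$ in classes $1$ and $-1$. Since $G$ acts freely on the vertices of $C$, the algebra $C_G$ is the basic algebra of $C*G$. We identify their module categories. The induction functor $F\colon\CM(C)\to\CM(C_G)$ then reduces the grading modulo $\ell$.

From now on, \emph{graded} refers to the further grading with $\deg x=k/\ell$ and $\deg y=(n-k)/\ell$, so that $\deg t=d$. A graded module is the product of its homogeneous components.

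\begin{lemma}\label{lem:dual}
For $X,Y\in\CM(C_G)$ there is a functorial isomorphism $\Ext^1(X,Y)\cong D\Ext^1(Y,X)$. If $X$ and $Y$ are graded, it pairs degree $\delta$ with degree $-d-\delta$. Every rigid module in $\CM(C_G)$ can be graded.
\end{lemma}

\begin{proof}
The curve $R$ is reduced and Gorenstein, so the stable category of $\CM(R)$ has the Serre functor $-\otimes\omega_R$, see \cite[Chapter~3]{Yos90} and \cite{KMV11}. This duality is canonical, so it respects both gradings. The module $\omega_R$ is generated by $dx\,dy/df$, and the double suspension is the shift by the degree of $f$. Since $dx\,dy$ has class $0$ in $\Z/\ell$ and degree $d$, the Serre functor is $[2](-d)$. Taking components of class $0$ gives the first two claims.

For the last claim we follow \cite{KMV11}. Let $\partial$ be the derivation that multiplies a homogeneous element of $C_G$ by its degree. The rule $a(z,z')=(az,az'+\partial(a)z)$ defines a self-extension of $X$. If $X$ is rigid, a splitting gives a map $\nabla\colon X\to X$ with $\nabla(az)=\partial(a)z+a\nabla z$. The generalised eigenspaces of $\nabla$ on the finite-dimensional spaces $X/t^NX$ define a grading. On each indecomposable summand it can be shifted to take values in $\frac1\ell\Z$.
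\end{proof}

Let $\EE\subset\CM(C_G)$ be the full subcategory of modules whose underlying $C$-module lies in $\GP(B)$. Let
\[
T_\OO=\bigoplus_{[I]}FM_I ,
\]
where $[I]$ runs over the $G$-orbits of labels of $\PP$.

\begin{thm}\label{thm:end}
Let $\OO$ be a connected orbifold diagram of any type and order. Then $\EE$ is extension-closed in $\CM(C_G)$, equivalent to $\GP(B(\OO))$, Frobenius and stably $2$-Calabi--Yau. The object $T_\OO$ is cluster-tilting in $\EE$, and
\[
A(\OO)\cong\End_{C_G}(T_\OO)^\op .
\]
If $\OO$ is uniform, then $\EE=\CM(C_G)$.
\end{thm}

\begin{proof}
The inclusion $C\subset B$ commutes with $G$. By Theorem~\ref{thm:known}(3), restriction identifies $\CM(B*G)$ with the full subcategory of $\CM(C*G)$ of modules whose underlying $C$-module comes from $B$. The algebra $B*G$ is Iwanaga--Gorenstein, and
\begin{equation}\label{eq:ext}
\Ext^i_{B*G}(M,B*G)\cong\Ext^i_B(M,B).
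\end{equation}
So $\EE\simeq\GP(B*G)\simeq\GP(B(\OO))$ is Frobenius. It is extension-closed because $\GP(B)$ is, and it is then stably $2$-Calabi--Yau by Lemma~\ref{lem:dual}.

For $M\in\EE$ we have $\Ext^1(FT_\PP,M)=\Ext^1_C(T_\PP,M)$. This vanishes exactly when $M|_C\in\add T_\PP$. Since $T_\PP$ is $G$-invariant and $M$ is a summand of $F(M|_C)$, the latter is equivalent to $M\in\add FT_\PP$. Moreover $FT_\PP=e(A*G)$, and right multiplication identifies $A*G$ with
\[
\End(FT_\PP)^\op=\bigoplus_{h\in G}\Hom_C(T_\PP,hT_\PP).
\]
Let $\eta\in A$ be a sum of vertex idempotents, one from each orbit. Then $T_\OO=e(A*G)\eta$, and $\End(T_\OO)^\op=\eta(A*G)\eta$ is the basic algebra of $A*G$, which is $A(\OO)$. Note that a central vertex contributes $Z[G]\cong Z^d$, so the corresponding module $FM_I$ splits into $d$ non-isomorphic summands. The last statement holds because $\GP(B)=\CM(C)$ for uniform $\PP$.
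\end{proof}

Inverting $t$ gives $K\otimes C_G\cong\mathrm{Mat}_\ell(L)$, where $L=K[u]/(u^d-t^k)$ and $u=x^\ell$. Let $\tilde Z$ be the maximal order of $L$, and let $\m$ be its radical.
\begin{itemize}
\item In the alternating case, $L=K^d$ and $\m=(tZ)^d$. So $\m$ lives in degrees $d,2d,3d,\dots$.
\item In the cyclical case, $L=\C((s))$ with $t=s^d$, $u=s^k$ and $\deg s=1$. So $\m=s\,\C[[s]]$.
\end{itemize}
At each vertex of $C_G$, the $L$-module $K\otimes FM_I$ is free of rank one. Thus $\End(FM_I)$ consists of the elements of $L$ that preserve $FM_I$. In the cyclical case, a closed path $p$ of $Q_\OO$ satisfies $p^d=t^{\deg p}$. Hence $\deg p$ is an integer, and $p$ acts as a nonzero multiple of $s^{\deg p}$.

\begin{prop}\label{prop:labels}
In the cyclical case, $\OO$ is balanced if and only if some boundary label $I$ satisfies the following for every cyclic interval $J$ of length $\ell$:
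\[
|I\cap J|\le w+1\quad\text{if }k=wd+1,\qquad\qquad |I\cap J|\ge w-1\quad\text{if }k=wd-1 .
\]
A uniform diagram is balanced if and only if $d\mid k$ or $\{k,n-k\}\cap\{1,d-1\}\ne\emptyset$.
\end{prop}

\begin{proof}
The vertex $[I]$ lies on a closed path of degree $d-1$ if and only if $s^{d-1}$ preserves $FM_I$. We have $s^{d-1}=t^{w+1}u^{-1}$ in the first case and $s^{d-1}=t^{1-w}u$ in the second. The element $u$ sends the generator at vertex $j$ of $M_I$ to $t^{|I\cap J|}$ times the generator at $j+\ell$, where $J=\{j+1,\dots,j+\ell\}$. This proves the first claim.

In a uniform diagram, the boundary labels are intervals. For $k=wd+1$ the condition reads $\min(k,\ell)\le w+1$, that is, $k=1$ or $n-k=d-1$. For $k=wd-1$ it reads $\max(0,\ell-n+k)\ge w-1$, that is, $k=d-1$ or $n-k=1$. Finally, the alternating case occurs exactly when $d\mid k$.
\end{proof}

\section{Traces and relations}

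In this section $T=\bigoplus T_i$ is any cluster-tilting object of $\EE$. We study the algebra $\Lambda=\End(T)^\op$ and its quiver $Q(T)$.

A vertex $i$ is \emph{frozen} if $T_i$ is projective in $\EE$, and \emph{mutable} otherwise. The frozen vertices are the boundary vertices of $Q_\OO$. Write $S_i$ for the simple modules and put $\Lambda_i=\Lambda/(1-e_i)$, which is finite-dimensional when $i$ is mutable. Using Lemma~\ref{lem:dual} we grade $T$. We then present $\Lambda$ as the completed path algebra on homogeneous arrows, modulo homogeneous minimal relations. A priori the degrees of the arrows need not be positive.

By \cite[Theorem~5.3]{IY08}, a mutable summand $T_i$ can be exchanged for a unique other object $T_i^*$. There are exchange sequences
\begin{equation}\label{eq:exch}
0\to T_i^*\to U_i\to T_i\to0,\qquad 0\to T_i\to U_i'\to T_i^*\to 0,
\end{equation}
whose maps are minimal $\add(T/T_i)$-approximations. The algebra $\Lambda_i$ is unchanged by mutation at $i$, because in the reduction of \cite[\S4]{IY08} the object $T_i^*$ is the shift of $T_i$.

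By Theorem~\ref{thm:known}(2) and \eqref{eq:ext}, the kernel of a right $\add T$-approximation of a module $M\in\CM(B(\OO))$ is Gorenstein projective. It has no extensions with $T$, so it lies in $\add T$. Thus $M$ has a minimal resolution
\begin{equation}\label{eq:res}
0\to T^1\to T^0\to M\to0,\qquad T^0,T^1\in\add T,
\end{equation}
which stays exact under $\Hom(T,-)$. Every second syzygy over $\Lambda$ has the form $\Hom(T,M)$, so $\Lambda$ has global dimension at most $3$.

The algebra $K\otimes\Lambda$ is a product of matrix algebras over the factors of $L$. Let $\Tr\colon\Lambda\to L$ be its reduced trace, that is, the $L$-linear trace on $K\otimes T$ at one vertex of $C_G$. This map is $Z$-linear and preserves degrees.

\begin{lemma}\label{lem:trace}
If $a\in\rad\Lambda$, then $\Tr a\in\m$. If moreover $\Tr a=0$, then $a\in[\Lambda,\Lambda]$.
\end{lemma}

\begin{proof}
An endomorphism $\varphi$ of a $\Lambda$-module has a trace $h(\varphi)\in\Lambda/[\Lambda,\Lambda]$, defined by lifting $\varphi$ to a finite projective resolution; see \cite{Len69} and \cite[\S1]{ILP11}. It is additive in $\varphi$ and on short exact sequences, and it sends right multiplication by $a$ on $\Lambda$ to the class of $a$. Filtering by the kernels of the powers of $\varphi$ shows that $h(\varphi)=0$ when $\varphi$ is nilpotent.

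Some power of $a$ lies in $t\Lambda$. Hence the eigenvalues of $a$ have positive valuation, and $\Tr a\in\m$. Let $W$ be the direct sum of the simple $K\otimes\Lambda$-modules. As a left module, $K\otimes\Lambda\cong W\otimes_LV$ for some $L$-module $V$. Right multiplication by $a$ becomes $1\otimes\alpha$, where $\alpha\in\End_L(V)$ has trace $\Tr a$.

Choose a lattice $N\subset W$ stable under $\Lambda$ and $\tilde Z$, and a $\tilde Z$-lattice $N'\subset V$ stable under $\alpha$. After scaling we have $N\otimes_{\tilde Z}N'\subset\Lambda$. The quotient has finite length, so $a$ acts nilpotently on it. Therefore the class of $a$ equals $h(1\otimes\alpha)$, computed on $N\otimes_{\tilde Z}N'$. Now $\tilde Z$ is a product of discrete valuation rings, and $N'$ is free over each factor. So $1\otimes\alpha$ is given by matrices with entries in these rings, and only the diagonal entries contribute to $h$. The class of $a$ is thus $h$ of multiplication by $\Tr a$ on $N$.
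\end{proof}

The first part of the next lemma is a graded form of the relative Calabi--Yau property of Keller and Reiten \cite{KR07}.

\begin{lemma}\label{lem:rel}
\begin{enumerate}
\item For a mutable vertex $i$, there is an exact sequence of graded modules
\[
0\to T_i(-d)\to E_i'\to E_i\to T_i\to0 .
\]
Its outer maps are minimal almost split in $\add T$, and $\Hom(T,-)$ turns it into the minimal projective resolution of $S_i$. In particular, the minimal relations from $i$ to $i$ correspond to the loops at $i$, a loop of degree $\delta$ giving a relation of degree $d-\delta$.
\item If a vertex $j$, mutable or frozen, has no loop, then there is no minimal relation from $j$ to $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The minimal right almost split map $E_i\to T_i$ is onto, since $T_i$ is not projective. Its kernel $Y$ lies in $\EE$, and $\Ext^1(T,Y)=S_i$, placed in degree $0$. Take the resolution $0\to T^1\to E_i'\to Y\to0$ of \eqref{eq:res}. Then $\Hom(T^1,T)\to\Ext^1(Y,T)$ is a projective cover. By Lemma~\ref{lem:dual}, its target is the simple module at $i$, placed in degree $-d$. Hence $T^1=T_i(-d)$, and $T^1\to E_i'$ is left almost split. This map is also left minimal. Otherwise $Y$ would have a summand in $\add T$, which by rigidity would split off from $Y\to E_i$.

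(2) By (1), we may assume that $P=T_j$ is an indecomposable projective $B(\OO)$-module. Let $M$ be its radical and $\pi\colon P\to S$ its top. The resolution \eqref{eq:res} of $M$ yields the minimal projective resolution of $S_j$. So if there is a minimal relation from $j$ to $j$, then $P$ is a summand of $T^1$. Thus the simple module at $j$ occurs in the top of $\Ext^1_{C_G}(M,T)$, which is the cokernel of $\Hom(T^0,T)\to\Hom(T^1,T)$. By Lemma~\ref{lem:dual}, it occurs in the socle of
\[
\Ext^1_{C_G}(T,M)=\Hom_{C_G}(T,S)/\pi\Hom(T,P).
\]
We obtain a $C_G$-linear map $\lambda\colon P\to S$, not a multiple of $\pi$, such that $\lambda\varphi$ factors through $\pi$ for every radical map $\varphi\colon T\to P$. Then $\lambda\varphi\varphi'=0$ for every radical map $\varphi'\colon P\to T$. If $j$ has no loop, it follows that $\lambda$ kills all radical endomorphisms of $P$, and hence $e_jM$. As $S$ is concentrated at $j$, the map $\lambda$ kills $M$. So it is a multiple of $\pi$, a contradiction.
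\end{proof}

By a \emph{trace} on $\Lambda$ we mean a linear form that vanishes on commutators. Call a subspace $X\subset\rad\Lambda$ \emph{sufficient} if $\Tr X=\m$. By Lemma~\ref{lem:trace}, a trace that vanishes on a sufficient subspace vanishes on $\rad\Lambda$.

Loops and $2$-cycles give traces. For a loop, we take its coefficient. For a $2$-cycle $ab$ between two distinct vertices, let $\phi_{ab}$ be the linear form on the path algebra that adds the coefficients of $ab$ and $ba$. It vanishes on commutators and on paths of length at least three. If neither vertex has a loop, it also vanishes on the minimal relations, by Lemma~\ref{lem:rel}(2). It then defines a trace on $\Lambda$.

\section{Loops and $2$-cycles}

In this section we treat in turn the alternating case, the balanced cyclical case and the unbalanced case. In the first of these, no reachability assumption is needed.

\begin{prop}\label{prop:alt}
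In the alternating case, let $T$ be any cluster-tilting object of $\EE$. Then $Q(T)$ has no loops, and no $2$-cycles through a mutable vertex.
\end{prop}

\begin{proof}
The ideal $\m$ lives in degrees at least $d$. By Lemma~\ref{lem:trace}, every trace vanishes on the homogeneous radical elements of smaller degree. So all loops have degree at least $d$.

Suppose that a mutable vertex $i$ has a loop. Since $\Lambda_i$ is finite-dimensional, some minimal relation from $i$ to $i$ involves a product of loops, and so has positive degree. By Lemma~\ref{lem:rel}(1), all such relations have degree at most $0$. This is a contradiction.

Next we claim that $X=\sum_i tZe_i$ is sufficient. The identity maps of the $d$ central summands of $T_\OO$ have as reduced traces the $d$ primitive idempotents of $L$. Resolving these summands by \eqref{eq:res} expresses the idempotents as integer combinations of the $\Tr e_i$, which proves the claim. At a frozen vertex $j$, the element $te_j=xye_j$ lies in $\rad^2\Lambda$. So the coefficient of a loop at $j$ would vanish on $X$, and there is no such loop.

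It follows that $\phi_{ab}$ is a trace for every $2$-cycle $ab$ of every cluster-tilting object. Hence $\deg(ab)\ge d$. Suppose that $ab$ joins a mutable vertex $i$ to a vertex $j$. As there are no loops, the sequence of Lemma~\ref{lem:rel}(1) is the splice of the sequences \eqref{eq:exch}, and $T_j$ is a summand of both $E_i$ and $E_i'$. The corresponding components of $T_i^*\to E_i$ and $E_i'\to T_i^*$ are irreducible in the mutated object. They form a $2$-cycle of degree $d-\deg(ab)\le0$, which is impossible.
\end{proof}

\begin{prop}\label{prop:cyc}
In the cyclical case, suppose that $\OO$ is balanced. Then one of the following holds.
\begin{enumerate}
\item There is a frozen vertex $j_0$ with $s\in\End(T_{j_0})$. For any such $j_0$ and any cluster-tilting object $T$, all loops and $2$-cycles of $Q(T)$ pass through $j_0$.
\item The cycle $c$ is a loop at an internal vertex $v$. Let $j_0$ be any frozen vertex with $s^{d-1}\in\End(T_{j_0})$, and let $T$ be a reachable cluster-tilting object. Then $\Lambda_v\cong\C[c]/(c^{d-1})$, and all $2$-cycles, and all loops not at $v$, pass through $j_0$.
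\end{enumerate}
If $\OO$ is uniform, then in either case no $2$-cycle passes through a mutable vertex.
\end{prop}

\begin{proof}
If $s\in\End(T_{j_0})$, then the radical of $e_{j_0}\Lambda e_{j_0}$ is sufficient. Taking the coefficient of a loop shows that there are no loops away from $j_0$. The traces $\phi_{ab}$ then exclude $2$-cycles away from $j_0$. This gives (1), and it applies whenever $c$ meets the boundary.

Suppose now that the $m$ vertices of $c$ are internal. By Lemma~\ref{lem:trace}, the path $c^{d-1}$ is congruent modulo commutators to a multiple of a closed path at a boundary vertex. So it is a sum of commutators in the quotient algebra of Lemma~\ref{lem:centre}. If $m\ge2$, its length $m(d-1)$ is less than $md-1$. The sum of the coefficients of its rotations is then a trace on that quotient which does not vanish on it. Hence $m=1$, and $d\geq3$ because $\PP$ is reduced. By Lemma~\ref{lem:centre}, the object $T_\OO$ has the property
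\begin{equation}\label{eq:H}
\Lambda_v\cong\C[c]/(c^{d-1}).
\end{equation}
We show that \eqref{eq:H} implies the assertions of (2), and then that it is preserved by mutation.

Assume \eqref{eq:H} for $T$. There is a single loop $c$ at $v$, and hence a single minimal relation $r$ from $v$ to $v$. The lowest power of $c$ in $r$ is $c^{d-1}$, and we normalise its coefficient to be $1$. Lemma~\ref{lem:rel}(1) gives $(d-1)\deg c=d-\deg c$, so $\deg c=1$. For $1\le w\le d-2$, the element $c^w$ is nonzero in the commutative algebra $\Lambda_v$. By Lemma~\ref{lem:trace}, $\Tr c^w$ is therefore a nonzero multiple of $s^w$. Since $s,\dots,s^d$ is a $Z$-basis of $\m$, the subspace
\[
X=Zc+\dots+Zc^{d-2}+\rad(e_{j_0}\Lambda e_{j_0})
\]
is sufficient. As before, this excludes all loops and $2$-cycles that avoid both $v$ and $j_0$.

Suppose that $ab$ is a $2$-cycle between $v$ and a vertex $j\ne j_0$. Let $\psi$ be the coefficient of $c^{d-1}$, and put $\phi=\phi_{ab}-\phi_{ab}(r)\psi$. This form vanishes on commutators and on $r$. It vanishes on the other minimal relations, since there are none from $j$ to $j$. It also vanishes on all proper multiples of minimal relations, since $r$ contains no lower power of $c$. So $\phi$ is a trace on $\Lambda$, and $\phi(ab)=1$.

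Clearly $\phi$ vanishes on $e_{j_0}\Lambda e_{j_0}$ and on $c,\dots,c^{d-2}$. The only loop at $v$ has degree $1$, so $te_v\in\rad^2\Lambda$. Thus the elements of $tZc^w$ are combinations of paths of length at least three and degree greater than $d$, and $\phi$ vanishes on them too. Hence $\phi(X)=0$, a contradiction.

Property \eqref{eq:H} is preserved by mutation at $v$. Let $i\ne v$ be mutable. An endomorphism of $T_v$ that factors through $T_i$ or $T_i^*$ factors through both $U_i$ and $U_i'$. Since $i$ has no loop and lies on no $2$-cycle with $v$, one of $U_i$ and $U_i'$ has no summand $T_v$. So both before and after the mutation at $i$, the algebra $\Lambda_v$ is the quotient of $\End(T_v)^\op$ by the maps factoring through $\add(T/(T_i\oplus T_v))$. This completes the proof of (2).

If $\OO$ is uniform, the boundary labels are rotations of one another, so any frozen vertex can serve as $j_0$. For $\ell\ge2$ this gives the last claim. For $\ell=1$ we have $k\in\{1,n-1\}$, and there are no mutable vertices.
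\end{proof}

For the converse we need to compare mutations in $\EE$ with mutations in the cover.

\begin{lemma}\label{lem:orbit}
Let $\tilde T$ be a $G$-invariant cluster-tilting object of $\GP(B)$, and let $T$ be basic with $\add T=\add F\tilde T$. Then $T$ is cluster-tilting. Each free orbit of summands of $\tilde T$ gives one summand of $T$, and the arrows of $Q(T)$ between these summands are the orbits of arrows of $Q(\tilde T)$. Mutating $\tilde T$ at a whole free orbit gives a $G$-invariant object, and induces the mutation of $T$ at the corresponding summand.
\end{lemma}

\begin{proof}
The proof of Theorem~\ref{thm:end} shows that $T$ is cluster-tilting and that $\End(F\tilde T)\cong\End(\tilde T)*G$. The description of the quiver follows from \cite[\S2]{RR85}. Mutation at a free orbit $Y$, in the sense of \cite[Theorem~5.1]{IY08}, replaces each summand of $Y$ by the cokernel of its minimal left $\add(\tilde T/Y)$-approximation. The new summands form a free orbit outside $\add\tilde T$. So they induce the other completion of the rest of $T$.
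\end{proof}

If no arrow joins two members of the orbit, this mutation is the composite of the mutations at its members. For reachable $\tilde T$, its effect on the quiver is then given by Theorem~\ref{thm:known}(4).

\begin{prop}\label{prop:bad}
If $\OO$ is not balanced, then some reachable cluster-tilting object has a $2$-cycle between two mutable vertices, one of which has no loop.
\end{prop}

\begin{proof}
We are in the cyclical case, and every vertex on a closed path of degree $d-1$ is internal. We will mutate $Q_\PP$ at orbits, keeping track only of a $G$-stable full subquiver. Suppose that in this subquiver an orbit contains no arrows, and that each of its members has one incoming and one outgoing arrow. To \emph{contract} the orbit is to mutate at it and then delete it from the subquiver. This replaces each pair of arrows by its composite, and cancels any $2$-cycle so created in the cover. By Lemma~\ref{lem:orbit}, it suffices to produce the required $2$-cycle in the quotient by contractions.

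The $m$ vertices of $c$ lie on $c^{d-1}$, so they are internal. If $m\ge2$, the central face is a full subquiver by Lemma~\ref{lem:centre}. Contracting all but two of its orbits gives the result.

Let $m=1$, so that $c$ is a loop at a vertex $v$ and $d\ge3$. By Lemma~\ref{lem:trace}, a closed path in $Q_\OO$ of degree $w$, with $1\le w\le d-2$, is congruent to a nonzero multiple of $c^w$ modulo commutators. It is therefore nonzero in $\Lambda_v=\C[c]/(c^{d-1})$, so it equals $c^w$. This has two consequences. First, $c$ is the only loop, since a loop of degree $d-1$ would form a digon with $c$. Second, call a closed path of degree $d-1$ a \emph{belt} if it is not a power of $c$. Then a belt has no repeated vertices, since otherwise it would split into two powers of $c$.

View $Q_\OO$ as drawn in the quotient disk. Let $c\pi_0$ be the non-central face containing $c$. Then $\pi_0$ is a belt, and it bounds a closed disk $\Delta_0$ consisting of this face and the central one.

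Suppose that we have a belt $\pi_i$ bounding a disk $\Delta_i\supset\Delta_0$, and that some arrow $\rho$ outside $\Delta_i$ has both endpoints in $\Delta_i$. These endpoints are distinct and lie on $\pi_i$. Let $\sigma$ be the arc of $\pi_i$ between them such that $\rho\cup\sigma$ does not enclose $\Omega$. The curve $\rho\cup\sigma$ lifts to a closed curve in $Q_\PP$, so $\rho\sigma$ is a face by Lemma~\ref{lem:short}. The endpoints of $\rho$ are internal, so $\rho$ lies in a second face $\rho q$.

Replacing $\sigma$ by $q$ in $\pi_i$ gives a belt $\pi_{i+1}$. The intermediate vertices of $q$ do not lie in $\Delta_i$. Indeed, they avoid the rest of $\pi_i$ because $\pi_{i+1}$ has no repeated vertices, and they avoid the intermediate vertices of $\sigma$ because those are surrounded by $\Delta_i$ and the face $\rho\sigma$. So $\pi_{i+1}$ bounds the disk $\Delta_{i+1}$ obtained from $\Delta_i$ by adding the two faces of $\rho$. Its new arrows are $\rho$ and those of $q$.

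This process stops at a disk $\Delta_N$ whose subquiver is full. All its vertices lie on belts, so they are internal. We now undo the process. In the subquiver of $\Delta_{i+1}$, each intermediate vertex of $q$ has one incoming and one outgoing arrow. Contracting these vertices in turn replaces $q$ by a single arrow, which cancels $\rho$ in the cover. What remains is the subquiver of $\Delta_i$, and it is full in the mutated quiver.

We thus arrive at the subquiver of $\Delta_0$, which consists of $c$ and $\pi_0$. The belt $\pi_0$ has at least one vertex other than $v$. Contracting all such vertices but one leaves a $2$-cycle through $v$. It does not cancel, because its lifts join different lifts of $v$.
\end{proof}

Propositions~\ref{prop:alt}, \ref{prop:cyc}, \ref{prop:bad} and~\ref{prop:labels} together give the following.

\begin{thm}\label{thm:main}
For a connected orbifold diagram $\OO$, the following are equivalent.
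\begin{enumerate}
\item No cluster-tilting object reachable from $T_\OO$ has a $2$-cycle between mutable vertices.
\item $\OO$ is balanced.
\end{enumerate}
If $\OO$ is uniform, they hold if and only if $d\mid k$ or $\{k,n-k\}\cap\{1,d-1\}\neq\emptyset$.
\end{thm}

\section{Generalised cluster algebras from orbifold diagrams}

We finish by identifying the algebra that $\EE$ categorifies. As in \cite{PS19,Fra20}, the mutation at a loop is obtained from a sequence of mutations in the cover.

\begin{defin}
Let $\OO$ be balanced. For an internal vertex $i$ of $Q_\OO$, put $d_i=d-1$ if $i$ has a loop, and $d_i=1$ otherwise. Let $b_{ji}$ be the number of arrows $j\to i$ minus the number of arrows $i\to j$. Attach a variable $z_j$ to each vertex, and freeze those on the boundary. The generalised cluster algebra $\mathcal A(\OO)$ is obtained from this seed by the following mutation rule \cite{CS14}, where $[b]_+=\max(b,0)$:
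\begin{gather*}
z_iz_i'=\sum_{r=0}^{d_i}\Big(\prod_jz_j^{[b_{ji}]_+}\Big)^{d_i-r}\Big(\prod_jz_j^{[-b_{ji}]_+}\Big)^{r},\\
b_{jl}'=\begin{cases}-b_{jl}&\text{if }i\in\{j,l\},\\ b_{jl}+d_i\big([b_{ji}]_+b_{il}+b_{ji}[-b_{il}]_+\big)&\text{otherwise.}\end{cases}
\end{gather*}
\end{defin}

We use the cluster character of Fu and Keller \cite[Theorem~3.3]{FK10}; see \cite[\S6]{Pre22} for infinite-dimensional morphism spaces. For a cluster-tilting object $T$ of $\EE$ or of $\GP(B)$, it is
\begin{equation}\label{eq:FK}
\Phi^T(M)=z^{[\Hom(T,M)]}\sum_{\mathbf e}\chi\big(\Gr_{\mathbf e}\Ext^1(T,M)\big)\,z^{-\sum_i \mathbf e_i[S_i]} .
\end{equation}
Here classes are taken in $K_0(\End(T)^\op)$ and written in the basis of projectives, which we denote by $[T_j]$. The character is multiplicative on direct sums. If $\Ext^1(X,Y)$ is one-dimensional, then $\Phi^T(X)\Phi^T(Y)$ is the sum of the characters of the two non-split middle terms.

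In the alternating case, put $\Phi=\Phi^{T_\OO}$. In the cyclical case, let $\Phi(FM)$ be obtained from $\Phi^{T_\PP}(M)$ by identifying the variables in each orbit. This depends only on $FM$, since $\Phi^{T_\PP}$ is $G$-equivariant. By Lemma~\ref{lem:orbit}, it defines $\Phi$ on all reachable objects.

\begin{thm}\label{thm:cat}
Let $\OO$ be balanced. Then $\Phi$ induces a bijection from the reachable non-projective indecomposable objects of $\EE$ to the mutable cluster variables of $\mathcal A(\OO)$. It also induces a bijection from the reachable cluster-tilting objects to the clusters, compatible with mutation. If $\OO$ is cyclical and not uniform, cluster variables are taken up to Laurent monomials in the frozen variables.
\end{thm}

\begin{proof}
Let $T$ be a reachable cluster-tilting object, and define $b_{jl}$ from $Q(T)$. Lemma~\ref{lem:rel}(1) gives $[S_l]=\sum_jb_{jl}[T_j]$ for mutable $l$. For $\gamma=\sum\gamma_j[T_j]$, write $\Phi^\gamma=\prod\Phi(T_j)^{\gamma_j}$. Fix a mutable vertex $i$. By Propositions~\ref{prop:alt} and~\ref{prop:cyc}, the algebra $\Lambda_i$ is uniserial of length $d_i$.

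\emph{Step 1: the exchange relation.} We claim that
\begin{equation}\label{eq:rel}
\Phi(T_i^*)=\Phi^{[U_i']-[T_i]}\sum_{r=0}^{d_i}\Phi^{-r[S_i]} .
\end{equation}
In the alternating case $\Ext^1(T_i,T_i^*)\cong\Lambda_i=\C$, and this is the multiplication formula.

In the cyclical case, we may assume by induction that $T$ comes from a $G$-invariant object $\tilde T$ reachable from $T_\PP$. Let $Y$ be the orbit over $T_i$. The quotient of $\End(\tilde T)^\op$ by the vertices outside $Y$ is a covering of $\Lambda_i$. So it is a product of Nakayama algebras, whose indecomposable injective modules are uniserial of length $d_i$. In particular it is representation-finite. By \cite[Theorem~4.9]{IY08} and \cite[Theorem~4.1, Corollary~2.38]{AIR14}, the cluster-tilting objects containing $\tilde T/Y$ are connected by mutations. So the mutation of $\tilde T$ at $Y$ is reachable, which continues the induction.

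Let $0\to\tilde T_i\to\tilde U'\to\tilde T_i^*\to0$ be the approximation sequence of a summand of $Y$. It induces the second sequence in \eqref{eq:exch}. The module $\Ext^1(\tilde T,\tilde T_i^*)\cong D\Ext^1(\tilde T_i^*,\tilde T)$ is one of the injective modules just mentioned. It therefore has one submodule of each length $0,\dots,d_i$, and its composition factors lie over $S_i$. This determines $\Phi^{\tilde T}(\tilde T_i^*)$ by \eqref{eq:FK}.

The characters $\Phi^{\tilde T}$ and $\Phi^{T_\PP}$ satisfy the same exchange relations on reachable objects. So substituting the $\Phi^{T_\PP}(\tilde T_j)$ for the variables of $\Phi^{\tilde T}(\tilde T_i^*)$ gives $\Phi^{T_\PP}(\tilde T_i^*)$. These expressions are subtraction-free in the initial variables, so we may identify the variables in each orbit. The result is \eqref{eq:rel}.

\emph{Step 2: the middle terms.} Splice the sequences \eqref{eq:exch} and apply $\Hom(T,-)$. This gives the minimal projective resolution of $\Lambda_i$. Hence $[U_i']-[U_i]=d_i[S_i]$, and for $j\ne i$ the multiplicities of $T_j$ in $U_i$ and $U_i'$ are the dimensions of $\Ext^1(\Lambda_i,S_j)$ and $\Ext^2(\Lambda_i,S_j)$. If no $2$-cycle joins $i$ and $j$, then one of $\Ext^1(S_i,S_j)$ and $\Ext^2(S_i,S_j)$ vanishes, by Lemma~\ref{lem:rel}(1). So one of the two multiplicities is zero, and
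\begin{equation}\label{eq:mult}
[U_i':T_j]=d_i[b_{ji}]_+ .
\end{equation}
This holds for all mutable $j$. It also holds for all frozen $j$, unless $\OO$ is cyclical and not uniform.

\emph{Step 3: the seeds.} Let $T'$ be the mutation of $T$ at $i$. The module $\Hom(T,T')$ is a tilting mutation of $\Lambda$. As in \cite{Pal09}, the resulting derived equivalence identifies the Grothendieck groups, with $[T_i^*]=[U_i']-[T_i]$ and the other $[T_j]$ unchanged. The simple modules are dual to the projectives under the Euler pairing. So by \eqref{eq:mult}, for mutable $l\ne i$,
\begin{equation}\label{eq:simple}
[S_i']=-[S_i],\qquad [S_l']=[S_l]+d_i[-b_{il}]_+[S_i].
\end{equation}

Let $(\tilde z_j,\tilde b_{jl})$ be the seed of $\mathcal A(\OO)$ reached by the same mutations as $T$. We show by induction that there are classes $\zeta_j$ with
\[
\tilde z_j=\Phi^{\zeta_j},\qquad [S_l]=\sum_j\tilde b_{jl}\zeta_j ,
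\]
such that $\zeta_j-[T_j]$ is a combination of frozen classes, and is zero when $j$ is frozen. Note that then $\tilde b_{jl}=b_{jl}$ for mutable $j$. Initially we take $\zeta_j=[T_j]$. For the inductive step, keep $\zeta_j$ for $j\neq i$, and put
\[
\zeta_i'=-\zeta_i+d_i\sum_j[\tilde b_{ji}]_+\zeta_j .
\]
By \eqref{eq:mult}, the difference $\kappa=\zeta_i'-[T_i^*]$ is a combination of frozen classes. By \eqref{eq:rel}, the mutated variable is
\[
\tilde z_i'=\Phi^{\zeta_i'}\sum_{r=0}^{d_i}\Phi^{-r[S_i]}=\Phi^\kappa\,\Phi(T_i^*).
\]
Eliminating $\zeta_i$ from \eqref{eq:simple} gives $[S_l']=\sum_j\tilde b_{jl}'\zeta_j'$, with $\tilde b'$ given by the mutation rule. This completes the induction. When \eqref{eq:mult} holds for all $j$, we have $\kappa=0$ at every step. So $\Phi$ maps onto the cluster variables and the clusters, in the sense stated.

\emph{Step 4: injectivity.} For an internal vertex $j$ of $Q_\PP$, choose a path $p$ from a boundary vertex $j'$ to $j$. For any $A$-module $N$, the map $p\colon e_{j'}N\to e_jN$ has finite-dimensional kernel and cokernel. The difference $\dim\operatorname{coker}-\dim\ker$ is additive in $N$. On the simple modules at internal vertices, it is $1$ at $j$ and $0$ elsewhere. Summing over $j$ and composing with restriction from $A*G$ to $A$, we get a linear form on $K_0(A(\OO))$ that is positive on every mutable $[S_i]$.

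By \eqref{eq:FK}, the class $[\Hom(T_\OO,M)]$ is the unique exponent in $\Phi(M)$ that maximises this form. So $\Phi(M)$, even up to a frozen monomial, determines the index of $M$ in the stable category. A rigid object of that category is determined by its index \cite[Theorem~2.3]{DK08}.
\end{proof}

\begin{rmk}
The hypothesis of Theorem~\ref{thm:cat} is necessary. If $\OO$ is not balanced, Proposition~\ref{prop:bad} gives a reachable $T$ with a $2$-cycle between mutable vertices $i$ and $j$, and no loop at $i$. Then $T_j$ is a summand of both $U_i$ and $U_i'$. For any cluster character, the exchange polynomial at $i$ is therefore divisible by the mutable variable at $j$. This never happens in a generalised cluster algebra.
\end{rmk}

\begin{cor}\label{cor:fold}
Let $\PP$ be a connected Postnikov diagram invariant under $G$.
\begin{enumerate}
\item If $d\mid k$, then $Q_\PP$ is globally foldable. That is, after any sequence of mutations at orbits, there is no arrow within a mutable orbit, and no path $i\to j\to g^ai$ with $i$ or $j$ mutable.
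\item If $\PP$ is uniform and $d=k+1$, then every cluster of $\mathcal A(\OO)$ is obtained from a $G$-invariant cluster of $\C[\Gr(k,n)]$ by identifying the initial Pl\"ucker coordinates in each orbit.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By induction, the mutated quiver is that of a $G$-invariant reachable object, with one fixed vertex and all other orbits free. An arrow or path as in the statement that involves only free orbits contradicts Lemma~\ref{lem:orbit} and Proposition~\ref{prop:alt}. One that involves the fixed vertex yields a loop or a $2$-cycle in the quiver itself, contradicting Theorem~\ref{thm:known}(4).

(2) This follows from Theorem~\ref{thm:cat} and Step~1 of its proof, since $Q_\PP$ is a seed for $\C[\Gr(k,n)]$ by \cite{Sco06}.
\end{proof}

\begin{ex}
The diagram of type $(3,9)$ and order $3$ in \cite{BPV} is in the alternating case, so it categorifies the ordinary cluster algebra of $Q_\OO$. The diagram of type $(4,10)$ and order $5$ there is balanced, and has the exchange polynomial $1+\xi+\xi^2+\xi^3+\xi^4$ at its loop. On the other hand, uniform diagrams of type $(4,12)$ and order $3$ exist by \cite{PTZ20}. They are Grassmannian, but by Proposition~\ref{prop:labels} none of them is balanced.
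\end{ex}

\begin{rmk}
For uniform diagrams with $d=k$ or $d=k+1$, Corollary~\ref{cor:fold} is a lifting property of the kind conjectured by Fraser \cite[\S9]{Fra20}, who singles out these two orders. His conjecture also covers $d>k+1$. For $k\ge2$ there are no orbifold diagrams in that range, and we make no claim about it.
\end{rmk}

\end{document}
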